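# A short proof of absolute descent for successor contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucatelli Nunes proved that an augmented pseudocosimplicial object with a successor contraction, in any 2-category, is of absolute effective descent. We prove this theorem directly from the definitions. The cocycle condition says that a descent isomorphism is a morphism of gluing data for the shifted diagram, and applying the contraction to that morphism shows that the datum is effective. The proof uses no Kan extensions, pseudomonads, cofinality or strictification, and needs only three components of the contraction.

## 1. Previous results and what is new

Split equalizers are absolute [ML, VI.6]. Several higher analogues are known.

- Split epimorphisms are exactly the morphisms of effective descent for every indexed category (Janelidze and Tholen [JT, Theorem 3.5]).
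- Absolute pseudo-coequalizers underlie the pseudomonadicity theorem of Le Creurer, Marmolejo and Vitale [LMV].
- A split augmented simplicial object in an ∞-category is a colimit diagram (Lurie [Lu]). Such splittings include an associativity condition. Barr, Kennison and Raphael [BKR] show that this is a real restriction on extra degeneracies.

Lucatelli Nunes [LN26, Theorem A] treats contractions with no associativity condition, in an arbitrary 2-category. This is Theorem 1 below. His proof has four ingredients:

1. the identification of descent objects with conical bilimits over the whole simplex category [LN18, 4.11];
2. pointwise pseudo-Kan extensions and the idempotent pseudomonad they induce [LN18, 3.27 and 3.30];
3. the characterization of pseudoalgebras for an idempotent pseudomonad [LN18, 2.18 and 2.20];
4. a comparison from that pseudomonad to the décalage pseudomonad, along which contractions are transferred.

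One could also observe that the diagram is a retract of its shift, which is split, and invoke [Lu]. That route needs the theorem on split objects, a comparison of ∞-categorical limits with bilimits, and again ingredient 1.

**What is new is a proof of the full theorem that uses none of these results.** It occupies Section 3 and cites nothing. In particular, it does not first prove that the shift is effective. It also works under a truncated hypothesis (Remark 3). Sections 4 and 5, which the proof does not need, recover Theorems B and C of [LN26].

The underlying ideas are classical. Gluing data are Grothendieck's *données de recollement* [G]. For Čech nerves, it is familiar that the cocycle condition trivializes a descent datum after pullback along the cover itself. We use this observation to run the split-equalizer calculation
$$d\,r_0x=r_1d^1x=r_1d^0x=x$$
inside the category of gluing data. The resulting isomorphism is then automatically compatible with the descent isomorphisms.

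## 2. Definitions and statement

Let $\dot\Delta$ be the category of finite ordinals $n=\{0,\dots,n-1\}$, $n\ge0$, and monotone maps. Name the first cofaces
$$d\colon 0\to1,\qquad d^0,d^1\colon1\to2,\qquad e^0,e^1,e^2\colon2\to3,$$
where the superscript is the omitted element. Let $(-)^+\colon\dot\Delta\to\dot\Delta$ adjoin a new least element, and let $\delta_n\colon n\to n+1$ omit $0$. Then $u^+\delta_m=\delta_nu$ for every $u\colon m\to n$, and
$$d^+=d^1,\qquad (d^i)^+=e^{i+1},\qquad \delta_0=d,\qquad\delta_1=d^0,\qquad\delta_2=e^0. \tag{1}$$

A *diagram* in a 2-category $\mathcal H$ is a pseudofunctor $A\colon\dot\Delta\to\mathcal H$, that is, an augmented pseudocosimplicial object. We write $A_n$ for $A(n)$, and $u$ for $A(u)$ when $A$ is clear. Whenever $vu=v'u'$ in $\dot\Delta$, the compositors give a canonical isomorphism, always denoted
$$c\colon A(v)A(u)\cong A(vu)\cong A(v')A(u').$$

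A pseudonatural transformation $f\colon A\to B$ has components $f_n$ and invertible constraints $\bar f_u\colon B(u)f_m\Rightarrow f_nA(u)$. Composites have constraints $\overline{gf}_u=g_n\bar f_u\circ\bar g_uf_m$. If $vu=v'u'\colon m\to n$, the composition axiom for $f$ gives
$$f_nc\circ\bar f_vA(u)\circ B(v)\bar f_u=\bar f_{v'}A(u')\circ B(v')\bar f_{u'}\circ cf_m. \tag{P}$$
A modification $\alpha\colon f\Rightarrow g$ is a family of 2-cells $\alpha_n\colon f_n\Rightarrow g_n$ satisfying
$$\bar g_u\circ B(u)\alpha_m=\alpha_nA(u)\circ\bar f_u. \tag{M}$$

**Contractions.** The *shift* of $A$ is $A^+=A\circ(-)^+$. There is a pseudonatural transformation $\iota\colon A\to A^+$ with $\iota_n=A(\delta_n)$ and $\bar\iota_u=c$. A *successor contraction* is a pseudonatural transformation $r\colon A^+\to A$ with an invertible modification $\varepsilon\colon r\iota\Rightarrow\mathrm{id}_A$.

**Descent data.** Let $A$ be a diagram in $\mathbf{Cat}$. We omit the object at which a natural transformation is evaluated.

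A *gluing datum* is a pair $(x,\theta)$, where $x\in A_1$ and $\theta\colon d^1x\to d^0x$ is an isomorphism. A morphism $(x,\theta)\to(x',\theta')$ is an arrow $h\colon x\to x'$ with
$$\theta'\circ d^1h=d^0h\circ\theta.$$
It is invertible whenever $h$ is invertible in $A_1$. Call this category $\mathrm{Gl}(A)$.

The category $\mathrm{Desc}(A)$ of *descent data* is the full subcategory of $\mathrm{Gl}(A)$ defined by two conditions. *Normalization* says that the image of $\theta$ under $A(2\to1)$, with its source and target canonically identified with $x$, is the identity. The *cocycle condition* is
$$e^0\theta\circ c\circ e^2\theta=c\circ e^1\theta\circ c\;\colon\; e^2d^1x\longrightarrow e^0d^0x. \tag{C}$$
The *comparison functor* is
$$k_A\colon A_0\to\mathrm{Desc}(A),\qquad z\mapsto(dz,\;c\colon d^1dz\to d^0dz).$$
Its values satisfy both conditions by the pseudofunctor axioms.

A diagram $A$ in $\mathcal H$ is *of effective descent* if the comparison functor of $\mathcal H(Z,A-)$ is an equivalence for every $Z\in\mathcal H$. This says exactly that $A_0$, with its canonical datum, birepresents descent data. Equivalently, the descent object exists and the comparison from $A_0$ is an equivalence, as in [LN26, Definitions 2.1 and 2.3].

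**Theorem 1** ([LN26, Theorem A]). *Let $A$ be a diagram with a successor contraction in any 2-category $\mathcal H$. Then $A$ is of absolute effective descent: $FA$ is of effective descent for every pseudofunctor $F\colon\mathcal H\to\mathcal K$.*

## 3. The proof

We first record that gluing data are functorial. A pseudonatural transformation $f\colon A\to B$ of diagrams in $\mathbf{Cat}$ induces a functor $f_*\colon\mathrm{Gl}(A)\to\mathrm{Gl}(B)$ by
$$f_*(x,\theta)=(f_1x,\theta^f),\qquad \theta^f=\bar f_{d^0}^{-1}\circ f_2\theta\circ\bar f_{d^1},\qquad f_*h=f_1h.$$
Here $f_1h$ is a morphism because $\bar f_{d^0}$ and $\bar f_{d^1}$ are natural.

**Lemma 2.**

(a) *$(gf)_*=g_*f_*$ and $\mathrm{id}_*=\mathrm{id}$.*

(b) *For a modification $\alpha\colon f\Rightarrow g$, the component $\alpha_1$ defines a natural transformation $f_*\Rightarrow g_*$.*

(c) *The constraint $\bar f_d$ defines a natural isomorphism $k_Bf_0\cong f_*k_A$.*

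*Proof.* Part (a) follows by substituting the formula for $\overline{gf}_u$. In (b) and (c), naturality is inherited, so we only check that the components are morphisms of gluing data. For (b), use (M), naturality of $\alpha_2$, and (M) again:
$$\theta^g\circ d^1\alpha_1=\bar g_{d^0}^{-1}\circ g_2\theta\circ\alpha_2\circ\bar f_{d^1}=\bar g_{d^0}^{-1}\circ\alpha_2\circ f_2\theta\circ\bar f_{d^1}=d^0\alpha_1\circ\theta^f.$$
For (c), the required equation $c^f\circ d^1\bar f_d=d^0\bar f_d\circ c$ is (P) for $d^1d=d^0d$. ∎

*Proof of Theorem 1.*

**Step 1. If a diagram $A$ in $\mathbf{Cat}$ has a successor contraction, then $k_A$ is an equivalence.**

Let $(x,\theta)$ be a descent datum. By (1), we have the following two objects of $\mathrm{Gl}(A^+)$:
$$k_{A^+}x=(d^1x,\;c),\qquad \iota_*(x,\theta)=(d^0x,\;c^{-1}\circ e^0\theta\circ c).$$
The arrow $\theta\colon d^1x\to d^0x$ is a morphism from the first to the second exactly when
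$$(c^{-1}\circ e^0\theta\circ c)\circ e^2\theta=e^1\theta\circ c.$$
This is the cocycle condition (C). We therefore have an isomorphism
$$\theta\colon k_{A^+}x\;\xrightarrow{\ \cong\ }\;\iota_*(x,\theta). \tag{2}$$
It is natural in $(x,\theta)$, by the definition of a morphism of descent data.

Apply $r_*$. By Lemma 2, we obtain natural isomorphisms in $\mathrm{Gl}(A)$:
$$k_Ar_0x\;\xrightarrow{\ \bar r_d\ }\;r_*k_{A^+}x\;\xrightarrow{\ r_*\theta\ }\;r_*\iota_*(x,\theta)\;\xrightarrow{\ \varepsilon_1\ }\;(x,\theta).$$
Their composite lies in $\mathrm{Desc}(A)$, since this subcategory is full. So the functor $R\colon\mathrm{Desc}(A)\to A_0$, $R(x,\theta)=r_0x$, satisfies $k_AR\cong\mathrm{id}$. Also $Rk_A=r_0d\cong\mathrm{id}$ by $\varepsilon_0$. Hence $k_A$ is an equivalence.

**Step 2. Every pseudofunctor $P$ preserves successor contractions.**

This is ordinary whiskering by $P$. In detail, for a 2-cell $\beta\colon f_1\cdots f_p\Rightarrow g_1\cdots g_q$ between possibly empty composites of 1-cells, let
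$$\beta^P\colon Pf_1\cdots Pf_p\Rightarrow Pg_1\cdots Pg_q$$
be $P\beta$ conjugated by the compositors and unitors of $P$. By the pseudofunctor axioms, $\beta\mapsto\beta^P$ preserves identities, vertical composition and whiskering.

This operation carries the compositors and unitors of $A$ to those of $PA$, and hence carries the cells $c$ of $A$ to those of $PA$. The axioms for $r$ and $\varepsilon$ are equations between vertical composites of whiskered cells. So $(Pr_n,\ \bar r_u^P,\ \varepsilon_n^P)$ is a successor contraction on $PA$.

Finally, for each $Z\in\mathcal K$, take $P=\mathcal K(Z,F-)$ and apply Step 1 to $PA$. ∎

## 4. Remarks and immediate consequences

**Remark 3 (a truncated hypothesis suffices).** The proof uses $r$ and $\varepsilon$ only on the subcategory of injections between the ordinals $0,1,2$. Theorem 1 therefore holds when they are given only there. No compatibility with codegeneracies is needed.

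**Remark 4 (conical bilimits).** If effectiveness is defined through conical bilimits, the same argument applies without ingredient 1. By Step 2 we may work in $\mathbf{Cat}$. A *cone* is a pseudonatural transformation out of the constant diagram at the terminal category. Let $\Delta\subset\dot\Delta$ be the full subcategory of nonempty ordinals.

For a cone $x$ over $A$, or over $A|_\Delta$, the cells $\bar x_{\delta_n}$ form an invertible modification $\iota x\cong x^+$ over the same index category, naturally in $x$. Its modification axiom is (P) for $u^+\delta_m=\delta_nu$. Hence $rx^+\cong r\iota x\cong x$.

Since $(-)^+$ takes values in $\Delta$, the formula $x\mapsto rx^+$ sends cones over $A|_\Delta$ to cones over $A$. By the preceding isomorphisms, it is pseudo-inverse to restriction. Cones over $A$ form a category equivalent to $A_0$, because $0$ is initial.

**Corollary 5** ([LN26, Theorem B and §6.3]). *The shift of any diagram is of absolute effective descent. So is the image, under any pseudofunctor $\mathcal C^{\mathrm{op}}\to\mathcal H$, of the augmented Čech nerve of a split epimorphism $E\to B$ in a category $\mathcal C$ with pullbacks.*

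*Proof.* Regard ordinary categories as locally discrete 2-categories. The maps $\mu_n\colon n+2\to n+1$ identifying $0$ and $1$ are natural in $n$ and satisfy $\mu_n\delta_n^+=\mathrm{id}$. So they contract the diagram $(-)^+\colon\dot\Delta\to\dot\Delta$, whose image under $A$ is $A^+$.

The Čech nerve is $n\mapsto E^n$, with powers taken in $\mathcal C/B$. Inserting the section in the first coordinate gives natural sections $E^n\to E\times_BE^n$ of the projections. These form a contraction in $\mathcal C^{\mathrm{op}}$.

In both cases, apply Theorem 1. ∎

## 5. The formal Bénabou–Roubaud theorem

In [LN26], Theorem C is deduced from Theorem B and [LN18, Theorem 8.5]. The isomorphism (2) gives a more direct route. For the classical theorem, see [BR] and the detailed proof in [Ka].

This section uses two standard results.

- **Doctrinal adjunction** ([Ke]; [LN18, Lemma 7.3]). Suppose that each component of a pseudonatural transformation has a left adjoint and that the mates of its constraints are invertible. Then the inverse mates make the left adjoints pseudonatural, and the units and counits are modifications.
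- **Beck's theorem** [ML, VI.7]. Suppose that a right adjoint $U$ creates coequalizers of those pairs whose image under $U$ has an absolute coequalizer. Then its Eilenberg–Moore comparison is an isomorphism.

**Theorem 6** ([LN26, Theorem C]). *Let $A$ be a diagram in $\mathcal H$. Suppose that each $\iota_n$ has a left adjoint $l_n$ and that the mates $l_nA(u^+)\Rightarrow A(u)l_m$ of the cells $\bar\iota_u$ are invertible. Then the descent object of $A$ exists if and only if the bicategorical Eilenberg–Moore object of the monad $dl_0$ exists. In that case the two factorizations of $d$ are equivalent. In particular, $A$ is of effective descent if and only if $d$ is monadic.*

*Proof.* By doctrinal adjunction, $l\colon A^+\to A$ is pseudonatural, and the units and counits form modifications $\eta\colon\mathrm{id}\Rightarrow\iota l$ and $\varepsilon\colon l\iota\Rightarrow\mathrm{id}$. Here $\varepsilon$ need not be invertible.

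First let $\mathcal H=\mathbf{Cat}$. Lemma 2 gives $l_*\dashv\iota_*$. For $y\in A_1$ and a descent datum $X=(x,\theta)$, there are natural bijections
$$\begin{aligned}
\mathrm{Hom}(k_Al_0y,X)&\cong\mathrm{Hom}(l_*k_{A^+}y,X)\cong\mathrm{Hom}(k_{A^+}y,\iota_*X)\\
&\cong\mathrm{Hom}(k_{A^+}y,k_{A^+}x)\cong\mathrm{Hom}(y,x).
\end{aligned}$$
These come, in order, from Lemma 2(c), the adjunction, (2), and Corollary 5. So $k_Al_0$ is left adjoint to the forgetful functor $U\colon\mathrm{Desc}(A)\to A_1$.

The bijection sends $h$ to the unique $g$ with $\theta\circ d^1g=d^0(h\circ\bar l_d^{-1})\circ\eta_1$. Use (M) for $\eta$ at $d$, and then the fact that $h$ is a morphism:
$$d^0(h\circ\bar l_d^{-1})\circ\eta_1=d^0h\circ c\circ d^1\eta_0=\theta\circ d^1(h\circ\eta_0).$$
Thus $g=h\circ\eta_0$, and the unit of $k_Al_0\dashv U$ is $\eta_0$. By the triangle identity for $l_0\dashv d$, the counit at $k_Az$ is $k_A\varepsilon_0$.

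The two adjunctions therefore induce the same monad. Moreover, if $\Phi\colon\mathrm{Desc}(A)\to A_1^{dl_0}$ is the Eilenberg–Moore comparison of $U$, then $\Phi k_A$ is that of $d$. Taking $g=\mathrm{id}$ above gives
$$\Phi(x,\theta)=(x,\ \varepsilon_1\circ l_1\theta\circ\bar l_d). \tag{3}$$

We check Beck's condition (compare [LN21]). Take a pair $(x,\theta)\rightrightarrows(x',\theta')$ whose underlying pair has an absolute coequalizer $q\colon x'\to x''$. Then $d^1q$ and $d^0q$ are coequalizers of isomorphic pairs. So there is a unique isomorphism $\theta''$ making $q$ a morphism of gluing data. Normalization and (C) pass to $\theta''$ because $q$ and $e^2d^1q$ are epimorphisms. Since $d^1q$ is an epimorphism, an arrow $m$ out of $x''$ is a morphism of descent data whenever $mq$ is. Hence $q$ is a coequalizer in $\mathrm{Desc}(A)$, and $\Phi$ is an isomorphism.

For general $\mathcal H$, apply this to each $\mathcal H(Z,A-)$. Formula (3) is 2-natural in $Z$. The 2-functors of descent data and of algebras on $\mathcal H^{\mathrm{op}}$ are therefore isomorphic, compatibly with the comparison and forgetful functors. The assertions follow on passing to birepresenting objects. ∎
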